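\documentclass[12pt]{amsart}

\title{The Kinna--Wagner principle and the Kunen inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBf}{\mathrm{GB}^{-\mathrm f}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\AFA}{\mathrm{AFA}}
\newcommand{\SAFA}{\mathrm{SAFA}}
\newcommand{\FAFA}{\mathrm{FAFA}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\R}{(\mathrm R)}
\newcommand{\pw}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
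\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\begin{abstract}
We prove the Kunen inconsistency with the axiom of choice replaced by the Kinna--Wagner selection principle, which does not imply even countable choice. The reason is that, with no choice at all, a nontrivial elementary self-embedding of the universe yields a nonprincipal ultrafilter closed under all well-ordered intersections. The inconsistency extends to the anti-foundational theories of Aczel, Scott and Finsler. If a proper class of Reinhardt cardinals is consistent, then it does not extend to the next principle in the Kinna--Wagner hierarchy.
\end{abstract}

\maketitle

\noindent Kunen's theorem \cite{Kun71} that the identity is the only elementary embedding $j\colon V\to V$ draws on both foundation and choice. Daghighi, Golshani, Hamkins and Je\v r\'abek \cite{DGHJ} determined the part played by foundation: the theorem can fail without it, but remains true under any anti-foundation axiom that identifies isomorphic sets. Their positive result appeals to choice twice, and they end by asking whether this can be avoided. Behind their question stands the old problem of whether Reinhardt cardinals, the critical points of such embeddings, can be refuted without choice (see \cite[\S23]{Kan03} and \cite{HKP12}).\footnote{The preprint \cite{McC26} announces such a refutation. We make no use of it, and we follow later work such as \cite{CHMT26} in regarding the problem as open.}

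The familiar proofs use choice to build a combinatorial object at or above the supremum of the critical sequence. Kunen uses an $\omega$-J\'onsson function, Woodin a partition into stationary sets (see \cite[\S23]{Kan03}), and Zapletal \cite{Zap96} a scale. The partition can still be obtained from choice for well-ordered families, or when choice can be restored by set forcing (see \cite[\S3]{DGK26}). Without any choice, Suzuki \cite{Suz99} excluded definable embeddings, and Goldberg \cite{Gol24,Gol22} developed an extensive structure theory for a universe with a Reinhardt cardinal.

In this article we derive the Kunen inconsistency from a choice principle of a different kind, one that does not allow us to choose even from countably many sets. The Kinna--Wagner principle $\KW$ says that every set injects into the power set of an ordinal. Our main result is that
\begin{quote}
\emph{under $\KW$, every elementary embedding $j\colon V\to V$ is the identity}
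\end{quote}
(theorem \ref{thm:kunen}). We construct none of the three classical objects. Instead we show, without choice, that a nontrivial embedding gives rise to a nonprincipal ultrafilter that is $\kappa$-complete for every cardinal $\kappa$ (theorem \ref{thm:ultrafilter}). The principle $\KW$ also takes care of the second use of choice in \cite{DGHJ}, so that foundation may be replaced by the axioms of Aczel, Scott or Finsler (corollary \ref{cor:IE}). Finally, an inner model construction of Goldberg shows that $\KW$ is the last level of the Kinna--Wagner hierarchy at which the inconsistency is provable, provided that a proper class of Reinhardt cardinals is consistent (theorem \ref{thm:sharp}). We do not settle the problem for $\ZF$ itself.

\section{Selection principles and complete ultrafilters}

Kinna and Wagner \cite{KW55} considered the assertion that for every family of sets, each with at least two elements, some function assigns to each member of the family a nonempty proper subset of it. They proved this equivalent to the statement that we take as the definition:
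\begin{quote}
($\KW$) Every set injects into $\pw(\eta)$ for some ordinal $\eta$.
\end{quote}
The principle implies that every set can be linearly ordered. It holds in Cohen's first model \cite{HL71,Jec73}, where there is an infinite set of reals with no countably infinite subset. It is also the first level of a hierarchy, for which see \cite{KS24}. The next level $\KW_2$ asks for an injection into some $\pw(\pw(\eta))$, and the dual principle $\KW^*$ asks that every nonempty set be a surjective image of some $\pw(\eta)$. Thus
$$\AC\ \Longrightarrow\ \KW\ \Longrightarrow\ \KW^*\ \Longrightarrow\ \KW_2.$$

We work in $\ZF$ unless another theory is named. Cardinals are always initial ordinals. An ultrafilter $U$ is \emph{$\nu$-complete} if it contains the intersection of every sequence of members of $U$ of length less than $\nu$, and it is \emph{$\Ord$-complete} if it is $\nu$-complete for every ordinal $\nu$. The Kinna--Wagner principle enters the main argument only through the following observation.

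\begin{lemma}\label{lem:KW}
If $U$ is an $\Ord$-complete ultrafilter on a set $Q$ and $\eta$ is an ordinal, then every function $f\colon Q\to\pw(\eta)$ is constant on a member of $U$. Consequently, $\KW$ implies that every $\Ord$-complete ultrafilter is principal.
\end{lemma}

\begin{proof}
For $\xi<\eta$, let $A_\xi$ be whichever of $\{q\in Q:\xi\in f(q)\}$ and its complement lies in $U$. Then $\bigcap_{\xi<\eta}A_\xi$ belongs to $U$, and $f$ is constant on it. If $f$ is injective, this set is a singleton.
\end{proof}

It may help to keep an example in mind. Under dependent choice, if all sets of reals have the Baire property, then the comeager sets induce a nonprincipal $\Ord$-complete ultrafilter on the quotient of $2^\omega$ by eventual equality. This comes from two facts: the zero-one law, and the closure of the meager ideal under well-ordered unions. We shall use elementary embeddings to obtain analogues of both facts for a countable product of regular cardinals.

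For a set $X$, let $\Theta(X)$ be the least nonzero ordinal that is not a surjective image of $X$. We shall often use the fact that a set of ordinals which is the image of a subset of $X$ has order type less than $\Theta(X)$. A subset of an uncountable regular cardinal $\rho$ is an \emph{$\omega$-club} if it is unbounded in $\rho$ and contains the supremum of every increasing $\omega$-sequence of its elements.

\begin{lemma}\label{lem:clubs}
Let $\rho$ be an uncountable regular cardinal.
\begin{enumerate}
\item If $\seq{C_x:x\in I}$ is a nonempty family of $\omega$-clubs of $\rho$ and $\Theta(I)\le\rho$, then $\bigcap_{x\in I}C_x$ is an $\omega$-club of $\rho$.
\item If $\theta>\rho$ is a limit ordinal, $k\colon V_\theta\to V_\theta$ is elementary and $k(\rho)=\rho$, then the fixed points of $k$ below $\rho$ form an $\omega$-club.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only unboundedness needs proof. For $\alpha<\rho$, the set
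$$\{\min(C_x\setminus(\alpha+1)):x\in I\}$$
has order type less than $\rho$, so its supremum $g(\alpha)$ is below $\rho$. The ordinal $\sup_n g^n(\alpha)$ lies between $\alpha$ and $\rho$ and belongs to every $C_x$.

(2) The embedding $k$ acts termwise on $\omega$-sequences, and so it commutes with their suprema. Hence its fixed points are closed under such suprema, and for each $\alpha<\rho$ they include $\sup_n k^n(\alpha)$, which is at least $\alpha$ and less than $\rho$.
\end{proof}

\section{Formalizing the embedding hypothesis}

We write $\GB$ for G\"odel--Bernays set theory with no form of choice, and, as in \cite{DGHJ}, $\GBf$ for the same theory without foundation. An embedding $j\colon V\to V$ is a class, so it may appear in separation and collection, and it need not be definable. The class of well-founded sets is $\WF=\bigcup_\alpha V_\alpha$. It satisfies $\ZF$.

Our nonexistence theorems apply to every $\Sigma_1$-elementary embedding. We shall need to apply embeddings to one another infinitely many times, and for that purpose it is best to deal with sets. We therefore pass at once to a first-order statement:
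\begin{quote}
$\R$ There is an ordinal $\lambda$ such that for every limit ordinal $\theta>\lambda$, some elementary embedding $j\colon V_\theta\to V_\theta$ fixes $\lambda$ and moves an ordinal below $\lambda$.
\end{quote}
Recall that $\lambda$ is \emph{rank Berkeley} if for all $\alpha<\lambda\le\theta$ there is an elementary self-embedding of $V_\theta$ with critical point between $\alpha$ and $\lambda$. Such a cardinal witnesses $\R$, as one sees by applying the definition at a larger rank in which both $\lambda$ and $\theta$ are definable. Woodin and Schlutzenberg observed that a Reinhardt cardinal yields a rank Berkeley cardinal (see \cite{Gol22}). We check that their argument gives $\R$ without foundation and from $\Sigma_1$-elementarity alone.

\begin{theorem}\label{thm:reflect}
Work in $\GBf$. If a $\Sigma_1$-elementary embedding $j\colon V\to V$ moves a well-founded set, then $\R$ holds in $\WF$.
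\end{theorem}

\begin{proof}
Being a transitive set well-ordered by $\in$ is a $\Pi_1$ property, so $j$ maps ordinals to ordinals, preserving their order. The sequence $s=\seq{V_\beta:\beta\le\alpha}$ is characterized among functions on $\alpha+1$ by the $\Pi_1$ condition
$$\forall\beta\le\alpha\ \forall z\ \bigl(z\in s(\beta)\leftrightarrow\exists\gamma<\beta\ z\of s(\gamma)\bigr),$$
and so $j(V_\alpha)=V_{j(\alpha)}$. Also $j$ fixes each natural number and preserves being a limit ordinal. For infinite $\alpha$, satisfaction in $V_\alpha$ can be expressed with all quantifiers bounded by $V_\beta$, where $\beta$ is any limit ordinal above $\alpha$. It follows that $j\restrict V_\alpha\colon V_\alpha\to V_{j(\alpha)}$ is fully elementary.

If $j$ fixed every ordinal, then by induction on rank it would fix every well-founded set. So $j$ has a critical point $\kappa$, and it fixes $\lambda=\sup_n j^n(\kappa)$. Suppose that $\lambda$ does not witness $\R$, and let $\theta$ be the least counterexample. One formula defines $\theta$ from $\lambda$ in $V_\alpha$ for all limit ordinals $\alpha>\theta$. Hence $j(\theta)=\theta$, and $j\restrict V_\theta$ shows that $\theta$ is not a counterexample after all.
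\end{proof}

\section{Regular cardinals and fixed points}

The aim of this section is to find a sequence of regular cardinals that one embedding fixes, while a large supply of other embeddings each move almost all of its terms. Since $\ZF$ alone provides no uncountable regular cardinals, we first need the following theorem. It is due to Goldberg \cite{Gol24}, who proves considerably more from a rank Berkeley cardinal. We give a short direct proof.

\begin{theorem}\label{thm:regular}
If $\R$ holds, then there are arbitrarily large regular cardinals.
\end{theorem}

\begin{proof}
Let $\lambda$ witness $\R$, and suppose that all regular cardinals lie below some infinite cardinal $\gamma>\lambda$. Recursively, let $\eta_\beta$ be the least infinite cardinal that is at least $\Theta(V_{\eta_\alpha+\omega})$ for all $\alpha<\beta$. Take a limit ordinal $\theta>\gamma^+$ closed under $\beta\mapsto\eta_\beta$, and an embedding $j\colon V_\theta\to V_\theta$ as in $\R$, with critical point $\kappa<\lambda$. For $\beta<\theta$, put $c(\beta)=\cf(\eta_\beta^+)$. Both $\beta\mapsto\eta_\beta$ and $c$ are definable over $V_\theta$ without parameters.

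Since $\theta$ does not inject into $\gamma\times\lambda$, some fiber $c^{-1}\{\rho\}$ has order type greater than $\lambda$. The least such $\rho$ is definable from $\lambda$, so $j(\rho)=\rho$. Let $\beta$ be the $\kappa$th element of this fiber. Then $j(\beta)$ is its $j(\kappa)$th element, so $j(\beta)>\beta$. Writing $\eta=\eta_\beta$ and $\mu=j(\eta)=\eta_{j(\beta)}$, we get $\mu\ge\Theta(V_{\eta+\omega})$.

If $g\colon\rho\to\eta^+$ is increasing and cofinal, then so is $j(g)\colon\rho\to\mu^+$. As $j[\rho]$ is cofinal in $\rho$, it follows that $j[\eta^+]$ is cofinal in $\mu^+$. Let $I\of V_{\eta+\omega}$ be the set of well-orderings of $\eta$, and for $w\in I$, let $e_w\colon\eta\to\otp(w)$ be the rank function of $w$. The range of $j(e_w)$ is $j(\otp(w))$, and therefore
$$\mu^+=\bigcup_{\xi<\mu}Z_\xi,\qquad\text{where }Z_\xi=\{j(e_w)(\xi):w\in I\}.$$
Each $Z_\xi$ is an image of $I$, so it has order type less than $\mu$. The increasing enumerations of these sets now give a map from a subset of $\mu\times\mu$ onto $\mu^+$, which is impossible.
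\end{proof}

For the rest of this section, assume $\R$. By theorem \ref{thm:regular}, we may recursively define $\sigma_\beta$ to be the least uncountable regular cardinal such that
\begin{equation}\label{eq:sigma}
\sigma_\beta\ge\Theta(V_{\sigma_\alpha+\omega})\quad\text{for all }\alpha<\beta.
\end{equation}
This sequence is strictly increasing. Fix a limit ordinal $\theta$, larger than a witness to $\R$, such that $\sigma_\beta<\theta$ for all $\beta<\theta$. Then $\Theta(X)<\theta$ for all $X\in V_\theta$. The sequence $\seq{\sigma_\beta:\beta<\theta}$ is definable over $V_\theta$ without parameters, so that
$$k(\sigma_\beta)=\sigma_{k(\beta)}$$
for every elementary $k\colon V_\theta\to V_\theta$. Fix also an embedding $j\colon V_\theta\to V_\theta$ as in $\R$, and from now on let $\lambda<\theta$ denote the least fixed point of $j$ above its critical point. Let $\E$ be the set of nontrivial elementary embeddings $k\colon V_\theta\to V_\theta$ for which $\lambda$ is the least fixed point above $\crit(k)$.

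For $k,l\in\E$, the \emph{application} of $k$ to $l$ is
$$k\cdot l=\bigcup_{\alpha<\theta}k(l\restrict V_\alpha).$$
This is a function on all of $V_\theta$, since $k(l\restrict V_\alpha)$ has domain $V_{k(\alpha)}$. It has the usual properties:
\begin{itemize}
\item[(A1)] $k\cdot l\in\E$.
\item[(A2)] $(k\cdot l)\circ k=k\circ l$.
\item[(A3)] If $l$ fixes every value of a function $y\in V_\theta$, then $k\cdot l$ fixes every value of $k(y)$.
\end{itemize}
Indeed, for each formula $\varphi$, the structure $V_\theta$ satisfies the statement that the function $l\restrict V_\alpha$ preserves $\varphi$ on its domain. So the same is true of $k(l\restrict V_\alpha)$, and $k\cdot l$ is elementary. In the same way, its critical point is $k(\crit(l))$, and its next fixed point is $k(\lambda)=\lambda$. For (A2), apply $k$ to the equation $l(x)=(l\restrict V_\alpha)(x)$, and for (A3), apply $k$ to the statement that $l\restrict V_\alpha$ fixes every value of $y$, with $\alpha$ large enough.

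Steel proved that the critical points of $k_0$, $k_0\cdot l_0$, $(k_0\cdot l_0)\cdot l_1,\dots$ are always cofinal in $\lambda$ (see \cite{Lav95}). We need a version that applies to the ordinals above $\lambda$ as well. The proof of Steel's theorem presented by Dehornoy \cite{Deh10} adapts to give this, and it requires no choice.

\begin{theorem}\label{thm:steel}
Suppose that $\seq{k_i:i<\omega}$ and $\seq{l_i:i<\omega}$ are sequences in $\E$ with $k_{i+1}=k_i\cdot l_i$ for all $i$. Then every ordinal $\pi<\theta$ is fixed by some $k_i$.
\end{theorem}

\begin{proof}
Let $\delta=\sigma_\pi$ and $\gamma=\sigma_{\pi+1}$. For $k\in\E$, let $S(k)$ be the set of ordinals of the form $k(f)(x)$, where $f\in V_\gamma$ is an ordinal-valued function and $x\in V_\gamma\cap\dom(k(f))$. As there is no infinite descending sequence of ordinals, it is enough to prove for $k,l\in\E$ that
$$k(\pi)>\pi\quad\text{implies}\quad\otp S(k\cdot l)<\otp S(k).$$

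Assume $k(\pi)>\pi$, so that $k(\delta)=\sigma_{k(\pi)}\ge\gamma$. Define
$$G(\seq{f,x})=l(f)(x)$$
for all ordinal-valued functions $f\in V_\delta$ and all $x\in V_\delta\cap\dom(l(f))$. The function $G$ belongs to $V_\theta$ and its domain is a subset of $V_\delta$. So the order type $\beta$ of $\ran(G)$ is less than $\Theta(V_\delta)\le\gamma$. Let $c\colon\ran(G)\to\beta$ be the order isomorphism. The function $h=c\circ G$ then belongs to $V_\gamma$.

By elementarity, $k(G)$ is obtained from $(k\cdot l)\restrict V_{k(\delta)}$ in the same way as $G$ is obtained from $l\restrict V_\delta$. Since $\gamma\le k(\delta)$, every $\xi\in S(k\cdot l)$ is of the form $k(G)(p)$ for a pair $p\in V_\gamma$, and then
$$k(c)(\xi)=k(h)(p)\in S(k)\cap k(\beta).$$
Thus $k(c)$ embeds $S(k\cdot l)$ into $S(k)\cap k(\beta)$, preserving order. The latter is a proper initial segment of $S(k)$, since the function $f=\{\seq{0,\beta}\}$ shows that $k(\beta)\in S(k)$.
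\end{proof}

The simplest sequence to which theorem \ref{thm:steel} applies consists of the ordinary iterates $j_0=j$ and $j_{i+1}=j_i\cdot j_i$. These are of no use for our aim, because each of them fixes everything fixed by its predecessors. We use instead a sequence of the kind studied by Laver \cite{Lav95}, all of whose terms are left factors of $j\circ j$. Their ranges have a large common part, and this lets us name ordinals that they must move.

\begin{theorem}\label{thm:separate}
There are embeddings $l,u_0,u_1,\ldots\in\E$ and a sequence $\vec\rho=\seq{\rho_n:n<\omega}\in V_\theta$ of uncountable regular cardinals such that:
\begin{enumerate}
\item\label{item:cover} Every ordinal below $\theta$ is fixed by some $u_i$.
\item\label{item:fix} $l(\rho_n)=\rho_n$ for all $n$.
\item\label{item:move} $u_i(\rho_n)\ge\Theta(V_{\rho_n+\omega})$ whenever $i\le n$.
\end{enumerate}
\end{theorem}

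\begin{proof}
Define
$$u_{-1}=u_0=j,\qquad u_{i+1}=u_i\cdot u_{i-1},\qquad l=j\cdot(j\cdot j).$$
Statement (\ref{item:cover}) is an instance of theorem \ref{thm:steel}. By (A2) we have $u_{i+1}\circ u_i=u_i\circ u_{i-1}$, and so by induction
\begin{equation}\label{eq:factor}
u_i\circ u_{i-1}=j\circ j\quad\text{for all }i\ge0.
\end{equation}

The regular cardinal $\Lambda=\sigma_{\lambda+1}$ exceeds $\lambda$ and is fixed by $j$. By lemma \ref{lem:clubs}, there are $\Lambda$ many fixed points of $j$ below it. Since the set $[\lambda]^{<\omega}$ of finite subsets of $\lambda$ is in bijection with $\lambda$, there is an injection $y_0\colon[\lambda]^{<\omega}\to\Lambda$ all of whose values are fixed by $j$. Let $y=j(j(y_0))$, which is again an injection of $[\lambda]^{<\omega}$ into $\Lambda$. Two applications of (A3) show that $l$ fixes every value of $y$, while \eqref{eq:factor} shows that $y\in\ran(u_i)$ for every $i$. Now put
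$$a_n=\{\crit(u_0),\dots,\crit(u_n)\},\qquad\beta_n=y(a_n),\qquad\rho_n=\sigma_{\beta_n}.$$
All the $\rho_n$ are below $\sigma_\Lambda<\theta$, so $\vec\rho\in V_\theta$. Statement (\ref{item:fix}) holds because $l(\beta_n)=\beta_n$.

Suppose that $i\le n$ and $u_i(\beta_n)=\beta_n$. Then the elementary substructure $\ran(u_i)$ of $V_\theta$ contains both $y$ and $\beta_n$. So it contains the finite set $a_n=y^{-1}(\beta_n)$, and hence each element of $a_n$. This is absurd, as $\crit(u_i)$ is one of those elements. Therefore $u_i(\beta_n)>\beta_n$ whenever $i\le n$, and (\ref{item:move}) follows from \eqref{eq:sigma}.
\end{proof}

\section{An ultrafilter closed under well-ordered intersections}

We can now carry out the main construction. The embeddings $u_i$ will show that a natural ideal on $\prod_n\rho_n$ is closed under well-ordered unions, and the embedding $l$ will supply the substitute for the zero-one law. The first step develops the idea of Zapletal's proof \cite{Zap96}, which plays the cofinal image of an ordinal against the bounded image of a product. The second is the fixed point argument that underlies Woodin's proof and Goldberg's analysis of club filters \cite{Gol24}. The two arguments make opposite demands on the embedding, and it is theorem \ref{thm:separate} that allows us to run them on the same ideal.

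\begin{theorem}\label{thm:ultrafilter}
Work in $\ZF$ and assume $\R$. Then there is a sequence $\seq{\rho_n:n<\omega}$ of regular cardinals such that the quotient of $\prod_n\rho_n$ by eventual equality carries a nonprincipal $\Ord$-complete ultrafilter.
\end{theorem}

\begin{proof}
Take $\theta$, $\lambda$ and $\E$ as in the previous section, and $l$, $u_i$ and $\vec\rho$ as in theorem \ref{thm:separate}. Let $X=\prod_n\rho_n$. Call $A\of X$ a \emph{tail set} if membership in $A$ is unaffected by changing finitely many coordinates. Tail sets correspond to subsets of the quotient, so we are looking for an ultrafilter in the algebra of tail sets.

Say that a tail set is \emph{null} if it is disjoint from $\prod_nC_n$ for some sequence $\seq{C_n:n<\omega}$ in which each $C_n$ is an $\omega$-club of $\rho_n$. By lemma \ref{lem:clubs}, the union of two null sets is null. The eventual equality class of any $x\in X$ is null, as witnessed by $C_n=\rho_n\setminus(x(n)+1)$. Note that being null is expressed over $V_\theta$ by a formula whose only parameter is $\vec\rho$.

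For $n\ge i$, let
$$H^i_n=\bigcap\{u_i(C):C\text{ is an $\omega$-club of }\rho_n\},$$
and for $n<i$, let $H^i_n=u_i(\rho_n)$.

\begin{sublemma}\label{lem:bound}
Each $H^i_n$ is an $\omega$-club of $u_i(\rho_n)$. If $A$ is null, then $u_i(A)$ is disjoint from $\prod_nH^i_n$.
\end{sublemma}

\begin{proof}
By elementarity, $u_i(\rho_n)$ is an uncountable regular cardinal, and the sets $u_i(C)$ are $\omega$-clubs of it. They are indexed by a subset of $V_{\rho_n+\omega}$, so the first claim follows from lemma \ref{lem:clubs} and theorem \ref{thm:separate}(\ref{item:move}).

If $\seq{C_n:n<\omega}$ witnesses that $A$ is null, then $u_i(A)$ is a tail subset of $\prod_nu_i(\rho_n)$ disjoint from $\prod_nu_i(C_n)$. Any element of $\prod_nH^i_n$ can be moved into the latter product by changing its first $i$ coordinates, and so it does not belong to $u_i(A)$.
\end{proof}

Thus a single sequence of $\omega$-clubs serves for the images of all null sets at once. This is why the next proof does not have to choose witnesses.

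\begin{sublemma}\label{lem:additive}
The union of any well-ordered sequence of null sets is null.
\end{sublemma}

\begin{proof}
Suppose not, and let $\seq{A_\alpha:\alpha<\pi}$ be a counterexample of least length, with union $B$. Clearly $\pi$ is a nonzero limit ordinal. Sending each $x\in B$ to the least $\alpha$ with $x\in A_\alpha$, we find a subsequence of length less than $\Theta(X)$ with the same union. Hence $\pi<\Theta(X)<\theta$.

By minimality, the sets $B_\alpha=\bigcup_{\beta<\alpha}A_\beta$ for $\alpha<\pi$ are null. They form a $\of$-increasing sequence $\vec B\in V_\theta$ with union $B$. By theorem \ref{thm:separate}(\ref{item:cover}), there is an $i$ with $u_i(\pi)=\pi$. Then $u_i(\vec B)$ is a $\of$-increasing sequence of length $\pi$ with union $u_i(B)$, and its term at $u_i(\alpha)$ is $u_i(B_\alpha)$. Since $u_i[\pi]$ is cofinal in $\pi$, we have
$$u_i(B)=\bigcup_{\alpha<\pi}u_i(B_\alpha).$$
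By lemma \ref{lem:bound}, this set is disjoint from $\prod_nH^i_n$. So the sequence $\seq{H^i_n:n<\omega}$, which lies in $V_\theta$, witnesses that $u_i(B)$ is null with respect to $u_i(\vec\rho)$. By elementarity $B$ is null, a contradiction.
\end{proof}

For tail sets $A$ and $B$, write $A\approx B$ when their symmetric difference is null. This is an equivalence relation. Let $\kappa=\crit(l)$.

\begin{sublemma}\label{lem:few}
There is no $\kappa$-sequence of pairwise inequivalent tail sets.
\end{sublemma}

\begin{proof}
By theorem \ref{thm:separate}(\ref{item:fix}), the embedding $l$ fixes $\vec\rho$. So it maps tail sets to tail sets, and $A\approx B$ holds if and only if $l(A)\approx l(B)$. Let $F_n$ be the set of fixed points of $l$ below $\rho_n$, an $\omega$-club by lemma \ref{lem:clubs}. Every $x\in\prod_nF_n$ is fixed by $l$, and so lies in $A$ exactly when it lies in $l(A)$. Therefore
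\begin{equation}\label{eq:trivial}
l(A)\approx A\quad\text{for every tail set }A.
\end{equation}

Suppose that $\vec B=\seq{B_\xi:\xi<\kappa}$ consists of pairwise inequivalent tail sets. Then so does the longer sequence $l(\vec B)$. Let $B$ be its term at $\kappa$. By \eqref{eq:trivial}, the set $l(B)$ is equivalent to a term of $l(\vec B)$, namely $B$. By elementarity, $B\approx B_\xi$ for some $\xi<\kappa$. Using \eqref{eq:trivial} again, we get $B\approx l(B_\xi)$. So the terms of $l(\vec B)$ at $\kappa$ and at $\xi$ are equivalent, a contradiction.
\end{proof}

To define the ultrafilter, take $i$ with $u_i(\kappa)=\kappa$. Since $\kappa<\lambda$ and $u_i$ has no fixed point in the interval $[\crit(u_i),\lambda)$, we have $\kappa<\crit(u_i)$. Let $z=\seq{\min H^i_n:n<\omega}$ and
$$U=\{A\of X:A\text{ is a tail set and }z\in u_i(A)\}.$$
This is an ultrafilter in the algebra of tail sets. It is $\kappa$-complete, because $u_i$ acts termwise on sequences of length less than $\kappa$. By lemma \ref{lem:bound} it contains no null set. In particular it contains no single eventual equality class, so the corresponding ultrafilter on the quotient is nonprincipal.

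Finally, let $\seq{A_\alpha:\alpha<\pi}$ be a sequence of members of $U$, of any nonzero length. Let $I$ be the set of $\alpha<\pi$ such that $A_\alpha$ is equivalent to no earlier term. By lemma \ref{lem:few}, the order type of $I$ is less than $\kappa$, so $A=\bigcap_{\alpha\in I}A_\alpha$ belongs to $U$. Every $A_\alpha$ is equivalent to a term with index in $I$, and hence every difference $A\setminus A_\alpha$ is null. By lemma \ref{lem:additive}, their union
$$A\setminus\bigcap_{\alpha<\pi}A_\alpha$$
is null too, and so is not in $U$. Therefore $\bigcap_{\alpha<\pi}A_\alpha\in U$.
\end{proof}

Together with lemma \ref{lem:KW}, this gives the first-order form of our main result.

\begin{corollary}\label{cor:berkeley}
The theory $\ZF+\KW$ refutes $\R$. In particular, it proves that there are no rank Berkeley cardinals.
\end{corollary}

Only a special case of $\KW$ was needed: that for every ordinal $\varepsilon$, the set of $\omega$-sequences in $\varepsilon$ modulo eventual equality injects into the power set of an ordinal. It would even suffice for each such quotient to be a well-ordered union of sets admitting such injections, since an $\Ord$-complete ultrafilter must contain one of the pieces.

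\section{The Kunen inconsistency with and without foundation}

We return to embeddings of the whole universe. The next theorem, apart from its final sentence, does not assume foundation. It shows that $\KW$ suffices for the description of self-embeddings obtained from choice in \cite[Theorem 1]{DGHJ}.

\begin{theorem}\label{thm:kunen}
Work in $\GBf+\KW$, and let $j\colon V\to V$ be $\Sigma_1$-elementary. Then $j$ fixes every well-founded set, and $j(x)=j[x]$ for every set $x$. In particular, $\GB+\KW$ proves that the identity is the only $\Sigma_1$-elementary embedding of $V$ into itself.
\end{theorem}

\begin{proof}
An injection of a well-founded set into the power set of an ordinal is itself a well-founded set, so $\WF$ satisfies $\ZF+\KW$. By corollary \ref{cor:berkeley}, the statement $\R$ fails in $\WF$, and by theorem \ref{thm:reflect}, the embedding $j$ is the identity on $\WF$.

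Now let $x$ be arbitrary. By $\KW$ there is a bijection $g\colon y\to x$ with $y\of\pw(\eta)$ for some ordinal $\eta$. The set $y$ and all its elements are well-founded, hence fixed by $j$. So $j(g)$ is a bijection of $y$ with $j(x)$, and $j(g)(a)=j(g(a))$ for each $a\in y$. It follows that $j(x)=j[x]$.
\end{proof}

The axiom $\IE$ of isomorphism extensionality, isolated in \cite{DGHJ}, says that $x=y$ whenever some $\in$-isomorphism between transitive sets carries $x$ to $y$. Each of the anti-foundation axioms $\AFA$, $\SAFA$ and $\FAFA$ of Aczel, Scott and Finsler \cite{Acz88} implies it, with no use of choice. We can therefore weaken choice to $\KW$ in \cite[Theorem 13]{DGHJ}, finishing the argument as it is finished there.

\begin{corollary}\label{cor:IE}
The theory $\GBf+\KW+\IE$ proves that every $\Sigma_1$-elementary embedding $j\colon V\to V$ is the identity. The same holds with $\AFA$, $\SAFA$ or $\FAFA$ in place of $\IE$.
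\end{corollary}

\begin{proof}
Given $x$, take a transitive set $t$ with $x\in t$. The set $j(t)$ is transitive, and it equals $j[t]$ by theorem \ref{thm:kunen}. So $j\restrict t$ is an $\in$-isomorphism between transitive sets, and it carries $x$ to $j(x)$.
\end{proof}

\section{Selection principles compatible with self-embeddings}

It is natural to try to push the inconsistency further up the Kinna--Wagner hierarchy. This cannot be done without refuting a proper class of Reinhardt cardinals outright, and even the replacement of injections by surjections is too much. The construction below, including lemma \ref{lem:wellorder}, is Goldberg's \cite{Gol21}, with ordinal definability in place of constructibility. We include it in order to verify that the resulting model satisfies $\KW^*$.

\begin{theorem}\label{thm:sharp}
If $\GB$ is consistent with the existence of arbitrarily large Reinhardt cardinals, then $\GB+\KW^*$, and hence also $\GB+\KW_2$, is consistent with the existence of a nontrivial elementary embedding $j\colon V\to V$.
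\end{theorem}

\begin{proof}
Work in $\GB$ with arbitrarily large Reinhardt cardinals. Since foundation holds, a $\Sigma_1$-elementary self-embedding of $V$ preserves every particular formula, by reflection and the first paragraph of the proof of theorem \ref{thm:reflect}. Let $\mathcal U(\nu,\alpha)$ be the set of $\nu$-complete ultrafilters on the ordinal $\alpha$. It injects canonically into $\mathcal U(\nu,\alpha')$ when $\alpha\le\alpha'$.

\begin{sublemma}\label{lem:wellorder}
There is an ordinal $\nu$ such that $\mathcal U(\nu,\alpha)$ is well-orderable for every $\alpha$.
\end{sublemma}

\begin{proof}
Otherwise, we may define a continuous sequence by letting $\delta_0=\omega$ and letting $\delta_{\xi+1}$ be the least $\alpha\ge\Theta(V_{\delta_\xi+\omega})$ for which $\mathcal U(\delta_\xi,\alpha)$ is not well-orderable. Take $k\colon V\to V$ with critical point $\kappa$, and put $\nu=\delta_\kappa$ and $\alpha=\delta_{\kappa+1}$. Then $k(\nu)\ge\delta_{\kappa+2}\ge\Theta(V_{\alpha+\omega})$.

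For $\gamma<k(\alpha)$, let $D_\gamma=\{A\of\alpha:\gamma\in k(A)\}$. These ultrafilters form a well-orderable subset of $V_{\alpha+\omega}$, so there are fewer than $k(\nu)$ of them. If $U\in\mathcal U(\nu,\alpha)$, then $k(U)$ is $k(\nu)$-complete, and so $D_\gamma$ takes a constant value $D$ on some set in $k(U)$. For every $A\in U$, that set meets $k(A)$, whence $A\in D$. So $U=D$. Thus every member of $\mathcal U(\nu,\alpha)$ is among the $D_\gamma$, contrary to the definition of $\alpha$.
\end{proof}

Fix such a $\nu$. Let $\mathcal S$ be the class of all ordinal-length sequences of $\nu$-complete ultrafilters on ordinals, and let $N$ be the class of sets that are hereditarily ordinal definable from members of $\mathcal S$. Finitely many parameters from $\mathcal S$ can be combined by concatenation, and each $N\cap V_\alpha$ is ordinal definable, so the usual argument shows that $N$ is an inner model of $\ZF$. Every set of ordinals is definable from a sequence of principal ultrafilters. Hence $N$ contains all sets of ordinals, and $\mathcal S\of N$.

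To verify $\KW^*$ in $N$, let $x\in N$ and fix $y_0\in x$. By reflection and replacement, there is an $\alpha$ such that each $y\in x$ is definable in some $V_\beta$ with $\beta<\alpha$ from ordinals and a member of $\mathcal S\cap V_\beta$. By lemma \ref{lem:wellorder}, some $W\in\mathcal S$ lists all the $\nu$-complete ultrafilters on ordinals below $\alpha$. Every member of $\mathcal S\cap V_\alpha$ then has the form $W\circ s$, where $s$ is a sequence in $\dom(W)$ of length less than $\alpha$. So, relative to $W$, the definitions in question can be coded by subsets of a single ordinal $\eta$. Let $F\colon\pw(\eta)\to x$ send each code for an element of $x$ to that element, and every other subset of $\eta$ to $y_0$. This surjection is ordinal definable from $W$, $x$ and $y_0$, and so it belongs to $N$.

Now take $j\colon V\to V$ with critical point above $\nu$. As $N$ is definable from $\nu$, the restriction $j\restrict N$ is a nontrivial elementary embedding of $N$ into itself. For any $\eta$, the function $j\restrict\pw(\eta)$ belongs to $N$, since it is definable from the sequence
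$$\bigl\langle\{A\of\eta:\gamma\in j(A)\}:\gamma<j(\eta)\bigr\rangle\in\mathcal S.$$
With $x$ and $F$ as above, it follows that
$$j\restrict x=\{\seq{F(A),j(F)(j(A))}:A\of\eta\}\in N.$$

It remains to check that $\seq{N,\in,j\restrict N}$ satisfies collection and separation in the language with $j$. Collection holds because the least ranks of witnesses can be bounded in $V$, and each $N\cap V_\alpha$ lies in $N$. For separation, reflect the given formula to some $N\cap V_\alpha$ that contains the parameters and is closed under $j$. The structure $\seq{N\cap V_\alpha,\in,j\restrict(N\cap V_\alpha)}$ is an element of $N$, so its definable subsets are as well. Thus $N$, together with the classes definable from parameters over $\seq{N,\in,j\restrict N}$, is the required model of $\GB$.
\end{proof}

There is another direction in which one could weaken $\KW$, and here we do not know what happens.

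\begin{question}
Does the Kunen inconsistency follow in $\GB$ from the principle that every set can be linearly ordered, or from the Boolean prime ideal theorem?
\end{question}

An embedding $j$ with critical sequence $\seq{\kappa_n:n<\omega}$ interchanges the classes modulo finite of $\{\kappa_{2n}:n<\omega\}$ and $\{\kappa_{2n+1}:n<\omega\}$. So $j$ cannot fix a linear ordering of the subsets of $\sup_n\kappa_n$ modulo finite. The difficulty is that $j$ is free to move the ordering. Theorem \ref{thm:ultrafilter} overcomes this for orderings pulled back from the lexicographic order on the power set of an ordinal, but says nothing about the others.

Our argument also uses ranks far above the supremum of the critical sequence, whereas Kunen's needs only two more levels.

\begin{question}
Does $\ZF+\KW$ refute the existence of a nontrivial elementary embedding $j\colon V_{\lambda+2}\to V_{\lambda+2}$?
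\end{question}

For this local statement some choice is indispensable, granted the consistency of $\ZFC+I_0$, by Schlutzenberg's theorem \cite{Sch20}.

\end{document}
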